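\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{notation}{Notation}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\U}{\mathscr U}
\newcommand{\n}{\mathfrak n}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\wt}{\widetilde w}

\title{A short proof of the free subsemigroup alternative for pseudofinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Ould Houcine and Point states that an $\aleph_0$-saturated pseudofinite group with no free subsemigroup of rank $2$ is nilpotent-by-(uniformly locally finite). Its proof rests on a structure theorem for finite groups satisfying Milnor identities. We give a short proof of the alternative which includes a proof of the required structure theorem. The main point is that a suitable power subgroup centralizes a section of its own lower central series, so that the series stops. No use is made of powerful $p$-groups or of $p$-adic analytic groups.
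\end{abstract}
\maketitle

\section{Introduction}

A group is \emph{pseudofinite} if it satisfies every first-order sentence which holds in all finite groups. It is \emph{uniformly locally finite} if, for each $d$, its $d$-generated subgroups have finite bounded order. Looking for analogues of the Tits alternative, A.~Ould Houcine and F.~Point proved that an $\aleph_0$-saturated pseudofinite group either contains a free subsemigroup of rank $2$ or is nilpotent-by-(uniformly locally finite) \cite[Theorem 4.1]{OP}.

Their argument is a reduction to a theorem of G.~Traustason \cite[Theorem 3.19]{T}: a finite group satisfying a given finite disjunction of Milnor identities is an extension of a nilpotent group of bounded class by a group of bounded exponent. That theorem carries the weight of the proof, and it has a long history. J.~Semple and A.~Shalev \cite{SS,Sh} studied residually finite groups in which every pair of elements satisfies a positive relation of bounded length. R.~Burns, O.~Macedo\'nska and Yu.~Medvedev \cite{BMM} obtained uniform bounds for groups with a positive law. These were extended to bounded positive relations by Macedo\'nska \cite{Mac}, and to more general laws by Burns and Medvedev \cite{BM}. The established route first treats finitely generated groups, using E.~Zelmanov's work on the restricted Burnside problem and the theory of powerful or $p$-adic analytic groups. It then removes the dependence on the number of generators. One step of \cite{BM} was shortened by D.~Segal \cite{Se}.

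We give here a direct proof of the finite statement (Theorem \ref{finite}), and so of the alternative (Theorem \ref{main}) and of its extension to Milnor identities (Corollary \ref{milnor}). It treats all primes and all numbers of generators at once. The class is bounded as follows. There are constants $c$ and $m$ such that the section $\gamma_{c+1}(H)/\gamma_{c+3}(H)$ is abelian of exponent dividing $m^2$ in \emph{every} group $H$ satisfying the given disjunction. There is also a constant $q$ such that $q$-th powers centralize \emph{every} abelian normal section of exponent dividing $m^2$. Taking $H=G^q$, we get $\gamma_{c+2}(H)=\gamma_{c+3}(H)$. It remains only to know that $H$ is nilpotent, and this is read off from the chief factors of $G$.

Besides textbook facts, we quote three theorems: that of G.~Jones on simple groups in a variety, that of Zelmanov on Engel Lie algebras in characteristic zero, and the solution of the restricted Burnside problem. Each is used once, and the last is not needed for Theorem \ref{finite}. The two theorems of Zelmanov can be recovered from the alternative (Remark \ref{necessary}), so any proof has to use them or reprove them.

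Several ideas below are not new. The passage from positive relations to relations among the conjugates $a^{g^i}$ goes back to J.~Milnor \cite{Mi} and J.~Rosenblatt \cite{Ro}. The associated polynomials are those of Point \cite{P}, and statements like Lemmas \ref{abelian} and \ref{torsionfree} are familiar in this subject (see \cite{P,BMM,T}). The reductions in Lemma \ref{saturation} and Proposition \ref{transfer} follow \cite{OP}. Our last step is related to the way A.~Abdollahi and Traustason \cite{AT} bound the class of a powerful Engel $p$-group, by means of the exponent of a lower central factor. What we add is the observation that the single section above suffices, together with the short argument through Baer's theorem in Proposition \ref{fitting}.

Section 2 contains the definitions, the quoted results and the use of saturation. Section 3 deals with finite groups. In Section 4 we deduce the alternative.

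\section{Generalities}

We fix our notation, list the results taken from the literature, and then translate the absence of free subsemigroups into a first-order condition.

\begin{notation}
We write $a^g=g^{-1}ag$ and $[a,g]=a^{-1}a^g$. Commutators are left-normed, and $[a,{}_k\,g]=[a,g,\dots,g]$ with $k$ copies of $g$. The lower central series of $G$ is $G=\gamma_1(G)\geq\gamma_2(G)\geq\cdots$, and $G^q$ is the subgroup generated by the $q$-th powers. A \emph{normal section} of $G$ is a quotient $K/L$ with $L\leq K$ both normal in $G$. An abelian normal section is regarded as a $\Z G$-module under conjugation.
\end{notation}

\begin{definition}
Let $w$ be a group word in $x_0,\dots,x_{n-1}$, and let $m_i$ be the exponent sum of $x_i$ in $w$. Put
$$h_w(X)=\sum_{i<n}m_iX^i,\qquad \wt(a,g)=w(a,a^g,\dots,a^{g^{n-1}}).$$
We call $w$ a \emph{Milnor word} if $\gcd(m_0,\dots,m_{n-1})=1$. Given a finite nonempty set $W$ of Milnor words, a group $G$ is a \emph{$W$-group} if for all $a,g\in G$ there is $w\in W$ with $\wt(a,g)=1$.
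\end{definition}

Up to conjugation and inversion of $g$, the Milnor identities of \cite{OP} are of the form $\wt(a,g)=1$. Being a $W$-group is expressed by one sentence, and it passes to subgroups, quotients and ultraproducts.

\begin{theorem}[Jones \cite{J}, with the classification of finite simple groups]\label{jones}
A nontrivial group law holds in only finitely many nonabelian finite simple groups, up to isomorphism.
\end{theorem}

\begin{theorem}[Zelmanov \cite{Z1}]\label{engel}
For each $n\geq1$ there is $c\geq 1$ such that every Lie algebra over $\Q$ in which $(\ad y)^n=0$ for all $y$ is nilpotent of class at most $c$.
\end{theorem}

\begin{theorem}[Zelmanov \cite{Z2,Z3}; see \cite{V}]\label{burnside}
There is a function $\beta$ such that every $d$-generated finite group of exponent dividing $q$ has order at most $\beta(d,q)$.
\end{theorem}

We also need three textbook facts.

\smallskip
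$\bullet$ \emph{Baer's theorem} \cite[12.3.7]{R}. Let $y$ be an element of a finite group $G$. If for each $x\in G$ there is $k$ with $[x,{}_k\,y]=1$, then $y$ lies in the Fitting subgroup, the largest nilpotent normal subgroup of $G$.

\smallskip
$\bullet$ \emph{The Mal'cev correspondence} \cite[Chapters 9 and 10]{Kh}. A nilpotent Lie algebra $\n$ over $\Q$ is a nilpotent group of the same class under the Baker--Campbell--Hausdorff product. In this group $x^s=sx$ for $s\in\Z$, and $x^y=\exp(-\ad y)x$. Every torsion-free nilpotent group $N$ is a subgroup of such an $\n$, in such a way that each element of $\n$ has a positive integer multiple in $N$.

\smallskip
$\bullet$ \emph{Frayne's theorem} \cite[4.3.13]{CK}. A pseudofinite group embeds elementarily in an ultraproduct of finite groups.

\begin{lemma}\label{saturation}
An $\aleph_0$-saturated group $G$ with no free subsemigroup of rank $2$ is a $W$-group for some $W$.
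\end{lemma}

\begin{proof}
Let $s,t\in G$. There are distinct positive words $u,v$ with the same value at $(s,t)$. For either letter $z$, the words $uzv$ and $vzu$ have the same length and the same value. For at least one $z$ they are distinct. Indeed, this is clear if $|u|=|v|$, and if $|u|<|v|$, say, we take $z$ different from the letter of $v$ in position $|u|+1$.

Thus every pair satisfies a nontrivial relation between positive words of equal length. By saturation, finitely many such relations suffice for all pairs. Multiplying them on the right by powers of a letter, we may assume that all the words have the same length $n$.

For $\varepsilon\in\{0,1\}^n$ put $p_\varepsilon=x_0^{\varepsilon_0}\cdots x_{n-1}^{\varepsilon_{n-1}}$. The values at $(g^{-1},ag^{-1})$ of the positive words of length $n$ are
$$(a^{\varepsilon_0}g^{-1})\cdots(a^{\varepsilon_{n-1}}g^{-1})=p_\varepsilon(a,a^g,\dots,a^{g^{n-1}})\,g^{-n}.$$
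Two of them coincide, so we may take $W=\{p_\varepsilon p_\delta^{-1}:\varepsilon\neq\delta\}$. These are Milnor words, since their exponent sums lie in $\{0,\pm1\}$ and are not all zero.
\end{proof}

\section{Finite groups, Milnor identities}

Throughout this section $W$ is a fixed finite nonempty set of Milnor words in $x_0,\dots,x_{n-1}$. All constants are positive integers depending only on $W$.

\begin{theorem}\label{finite}
There are constants $q$ and $c$ such that $G^q$ is nilpotent of class at most $c+1$ for every finite $W$-group $G$.
\end{theorem}

This is the result of Traustason recalled in the introduction, except that his constants depend only on the polynomials $h_w$. The proof occupies the rest of the section. We begin with the action on abelian sections.

\begin{lemma}\label{abelian}
There are constants $e$ and $k$ such that, for every abelian normal section $A$ of a $W$-group $G$, the following hold.
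\begin{enumerate}
\item For all $g\in G$, the element $(g^e-1)^k$ annihilates $A$.
\item If $A$ has exponent dividing $\ell$, then $G^{e\ell k!}$ centralizes $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $f=\prod_{w\in W}h_w$, let $d$ be its degree, and put $e=d!$. By Gauss's lemma $f$ is primitive, so it has at most $d$ roots in any integral domain. Let $I$ be the ideal of $\Z[X]$ generated by all $f(X^j)$, $j\geq1$. Suppose that $P$ is a prime ideal containing $I$, and let $\lambda$ be the image of $X$ in $\Z[X]/P$. Then $\lambda,\dots,\lambda^{d+1}$ are roots of $f$, so two of them are equal, and $\lambda(\lambda^e-1)=0$. Hence $X(X^e-1)$ lies in the radical of $I$. Choose $k$ with $X^k(X^e-1)^k\in I$.

For $a\in A$, the relation $\wt(a,g)=1$ says that $h_w(g)$ annihilates $a$. So $f(g)$ annihilates $A$ for every $g\in G$, and therefore so does every $f(g^j)$. Thus $g^k(g^e-1)^k$ annihilates $A$, and $g$ acts invertibly.

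(2) The binomial coefficient $\binom{\ell k!}{j}$ is divisible by $\ell$ for $1\leq j\leq k$. By (1), the element $g^{e\ell k!}=(1+(g^e-1))^{\ell k!}$ acts trivially on $A$.
\end{proof}

\begin{proposition}\label{fitting}
There is a constant $r$ such that $G^r$ is nilpotent for every finite $W$-group $G$.
\end{proposition}

\begin{proof}
In the free group on $x,y$ the conjugates $x^{y^i}$ are free generators of the subgroup they generate, so each $\wt(x,y)$ is nontrivial. Finitely many nontrivial normal subgroups of a free group have nontrivial intersection. Any nontrivial word lying in the normal closure of each $\wt(x,y)$, $w\in W$, is a law in all $W$-groups. By Theorem \ref{jones}, the nonabelian finite simple $W$-groups have order at most some constant $b$. Put $r=e\,n!\,b!$, and let $g\in G$.

Let $S_1\times\dots\times S_t$ be a nonabelian chief factor of $G$, with the $S_i$ simple. The element $g$ permutes the $S_i$. Suppose that $S_i$ lies on a cycle of length at least $n$, and take $1\neq a\in S_i$. Then $a,a^g,\dots,a^{g^{n-1}}$ lie in distinct direct factors. So a relation $\wt(a,g)=1$ gives $a^{m_j}=1$ for all the exponent sums $m_j$ of $w$, whence $a=1$, a contradiction. Therefore $g^{n!}$ normalizes each $S_i$. Since $|S_i|\leq b$, the element $g^{n!\,b!}$ centralizes each $S_i$, and so does $g^r$.

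On an abelian chief factor $(g^r-1)^k$ acts as zero, by Lemma \ref{abelian}(1) applied to $g^{n!\,b!}$. So for every chief factor $K/L$ and every $x\in K$ we have $[x,{}_k\,g^r]\in L$. Descending a chief series, of length $l$ say, we get $[x,{}_{kl}\,g^r]=1$ for all $x\in G$. By Baer's theorem, $g^r$ lies in the Fitting subgroup.
\end{proof}

We turn to the lower central series. Let $c$ be the constant attached to $n$ by Theorem \ref{engel}.

\begin{lemma}\label{torsionfree}
A torsion-free nilpotent $W$-group $N$ has class at most $c$.
\end{lemma}

\begin{proof}
Embed $N$ in a Lie algebra $\n$ by the Mal'cev correspondence. Let $x,y\in N$ and $T=\exp(-\ad y)$. For $w\in W$ and $s\in\Z$, the Baker--Campbell--Hausdorff formula gives
$$\wt(x^s,y)=w(sx,sTx,\dots,sT^{n-1}x)=s\,h_w(T)x+s^2z_2+s^3z_3+\cdots,$$
a finite sum in which the $z_i\in\n$ do not depend on $s$. For some $w\in W$ this polynomial vanishes at infinitely many $s$, so $h_w(T)x=0$.

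Write $h_w=(X-1)^jh$ with $h(1)\neq0$ and $j<n$. Then $h_w(T)=U\,(\ad y)^j$, where $U$ is a polynomial in $\ad y$ with constant term $\pm h(1)$. As $\ad y$ is nilpotent, $U$ is invertible. Hence $(\ad y)^nx=0$. Every element of $\n$ is a rational multiple of an element of $N$, so this holds for all $x,y\in\n$, and Theorem \ref{engel} applies.
\end{proof}

\begin{lemma}\label{exponent}
There is a constant $m$ such that, for every $W$-group $H$, the group $\gamma_{c+1}(H)/\gamma_{c+3}(H)$ is abelian of exponent dividing $m^2$.
\end{lemma}

\begin{proof}
The group is abelian because $2(c+1)\geq c+3$. We claim that there is $m$ such that $\gamma_{c+1}(H)/\gamma_{c+2}(H)$ always has exponent dividing $m$.

This factor is abelian and generated by commutators of weight $c+1$. So if the claim fails, there is for each $j$ a $W$-group $H_j$ of class at most $c+1$ containing a commutator $z_j$ of weight $c+1$ with $z_j^{j!}\neq1$. A nonprincipal ultraproduct of the $H_j$ is then a nilpotent $W$-group in which a commutator of weight $c+1$ has infinite order. Its quotient by its torsion subgroup contradicts Lemma \ref{torsionfree}.

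Finally, for $u\in\gamma_{c+1}(H)$ and $v\in H$ we have $[u,v]^m\equiv[u^m,v]\equiv1$ modulo $\gamma_{c+3}(H)$. So $\gamma_{c+2}(H)/\gamma_{c+3}(H)$ also has exponent dividing $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Put $q=r\,e\,m^2\,k!$ and $H=G^q$. By Proposition \ref{fitting}, $H$ is nilpotent. By Lemma \ref{exponent} applied to $H$, the normal section $\gamma_{c+1}(H)/\gamma_{c+3}(H)$ of $G$ is abelian of exponent dividing $m^2$. By Lemma \ref{abelian}(2) applied to $G$, this section is centralized by $H$. Thus
$$\gamma_{c+2}(H)=[\gamma_{c+1}(H),H]\leq\gamma_{c+3}(H),$$
and since $H$ is nilpotent, $\gamma_{c+2}(H)=1$.
\end{proof}

\section{Free subsemigroups, the alternative}

We now return to pseudofinite groups. The following statements are Theorem 4.1 and a slightly more general form of Corollary 4.7 of \cite{OP}.

\begin{theorem}\label{main}
An $\aleph_0$-saturated pseudofinite group either contains a free subsemigroup of rank $2$ or is nilpotent-by-(uniformly locally finite).
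\end{theorem}

\begin{corollary}\label{milnor}
Let $G$ be an $\aleph_0$-saturated pseudofinite group. Suppose that for all $a,g\in G$ there is a Milnor word $w$ with $\wt(a,g)=1$. Then $G$ is nilpotent-by-(uniformly locally finite).
\end{corollary}

Both follow from the next proposition, which needs no saturation.

\begin{proposition}\label{transfer}
A pseudofinite $W$-group $G$ is nilpotent-by-(uniformly locally finite).
\end{proposition}

\begin{proof}
Embed $G$ elementarily in an ultraproduct $L=\prod_\U G_i$ of finite groups. By \L o\'s's theorem we may assume that every $G_i$ is a $W$-group. Take $q$ and $c$ from Theorem \ref{finite}. Then $N=\prod_\U G_i^q$ is a normal subgroup of $L$, nilpotent of class at most $c+1$, and $L/N\cong\prod_\U(G_i/G_i^q)$.

A $d$-generated subgroup of $L/N$ lies in an ultraproduct of $d$-generated subgroups of the groups $G_i/G_i^q$. By Theorem \ref{burnside} these have order at most $\beta(d,q)$, and hence so does their ultraproduct. So $G\cap N$ is nilpotent and $G/(G\cap N)$ is uniformly locally finite.
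\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{milnor}]
If the group in the theorem has no free subsemigroup of rank $2$, it is a $W$-group for some $W$, by Lemma \ref{saturation}. In the corollary, saturation shows that finitely many Milnor words suffice for all pairs, so again the group is a $W$-group. In both cases Proposition \ref{transfer} applies.
\end{proof}

\begin{remark}\label{necessary}
We indicate how the two theorems of Zelmanov are recovered from Theorem \ref{main}. Recall that a nonprincipal ultraproduct over $\N$ is $\aleph_0$-saturated.

(1) Let $G_j$, $j\in\N$, be $d$-generated finite groups of exponent dividing $q$. A nonprincipal ultraproduct of them has finite exponent, so by Theorem \ref{main} it is locally finite. The $d$ sequences of generators therefore generate a finite group. This group is finitely presented, so almost all $G_j$ are quotients of it. Hence $|G_j|$ cannot tend to infinity, which is Theorem \ref{burnside}.

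(2) By the earlier theorem of A.~Kostrikin \cite{Ko}, the Lie algebras of Theorem \ref{engel} are locally nilpotent. If their classes were unbounded, the Mal'cev correspondence would give finitely generated torsion-free nilpotent groups $N_j$ of unbounded class whose $2$-generated subgroups have bounded class. These groups satisfy a common positive law \cite{Mal} and are residually finite. So they all embed in one nonprincipal ultraproduct over $\N$ of finite groups with that law. By Theorem \ref{main} they have subgroups of finite index and bounded class. This is impossible, since a torsion-free nilpotent group has the same class as its subgroups of finite index.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AT} A. Abdollahi and G. Traustason, \emph{On locally finite $p$-groups satisfying an Engel condition}, Proc. Amer. Math. Soc. 130 (2002), 2827--2836.

\bibitem{BMM} R. G. Burns, O. Macedo\'nska and Yu. Medvedev, \emph{Groups satisfying semigroup laws, and nilpotent-by-Burnside varieties}, J. Algebra 195 (1997), 510--525.

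\bibitem{BM} R. G. Burns and Yu. Medvedev, \emph{Group laws implying virtual nilpotence}, J. Aust. Math. Soc. 74 (2003), 295--312.

\bibitem{CK} C. C. Chang and H. J. Keisler, \emph{Model Theory}, 3rd ed., North-Holland, 1990.

\bibitem{J} G. A. Jones, \emph{Varieties and simple groups}, J. Austral. Math. Soc. 17 (1974), 163--173.

\bibitem{Kh} E. I. Khukhro, \emph{$p$-Automorphisms of Finite $p$-Groups}, London Math. Soc. Lecture Note Ser. 246, Cambridge University Press, 1998.

\bibitem{Ko} A. I. Kostrikin, \emph{Around Burnside}, Springer, 1990.

\bibitem{Mac} O. Macedo\'nska, \emph{Collapsing groups and positive laws}, Comm. Algebra 28 (2000), 3661--3666.

\bibitem{Mal} A. I. Mal'cev, \emph{Nilpotent semigroups}, Uchen. Zap. Ivanovsk. Ped. Inst. 4 (1953), 107--111.

\bibitem{Mi} J. Milnor, \emph{Growth of finitely generated solvable groups}, J. Differential Geom. 2 (1968), 447--449.

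\bibitem{OP} A. Ould Houcine and F. Point, \emph{Alternatives for pseudofinite groups}, arXiv:1205.3533 (2012).

\bibitem{P} F. Point, \emph{Milnor identities}, Comm. Algebra 24 (1996), 3725--3744.

\bibitem{R} D. J. S. Robinson, \emph{A Course in the Theory of Groups}, 2nd ed., Springer, 1996.

\bibitem{Ro} J. M. Rosenblatt, \emph{Invariant measures and growth conditions}, Trans. Amer. Math. Soc. 193 (1974), 33--53.

\bibitem{Se} D. Segal, \emph{Variations on a theme of Burns and Medvedev}, Groups Geom. Dyn. 1 (2007), 661--668.

\bibitem{SS} J. F. Semple and A. Shalev, \emph{Combinatorial conditions in residually finite groups, I}, J. Algebra 157 (1993), 43--50.

\bibitem{Sh} A. Shalev, \emph{Combinatorial conditions in residually finite groups, II}, J. Algebra 157 (1993), 51--62.

\bibitem{T} G. Traustason, \emph{Milnor groups and (virtual) nilpotence}, J. Group Theory 8 (2005), 203--221.

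\bibitem{V} M. Vaughan-Lee, \emph{The Restricted Burnside Problem}, 2nd ed., Oxford University Press, 1993.

\bibitem{Z1} E. I. Zelmanov, \emph{Engel Lie algebras}, Siberian Math. J. 29 (1988), 777--781.

\bibitem{Z2} E. I. Zelmanov, \emph{Solution of the restricted Burnside problem for groups of odd exponent}, Math. USSR-Izv. 36 (1991), 41--60.

\bibitem{Z3} E. I. Zelmanov, \emph{A solution of the restricted Burnside problem for $2$-groups}, Math. USSR-Sb. 72 (1992), 543--565.

\end{thebibliography}

\end{document}
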